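\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\opt}{\ensuremath{\operatorname{OPT}}}
\newcommand{\expec}{\ensuremath{\mathbb{E}}}
\newcommand{\dist}{\ensuremath{\mathcal{D}}}
\newcommand{\princ}{\ensuremath{\mathcal{P}}}
\newcommand{\agent}{\ensuremath{\mathcal{A}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Short Proofs for Delegated Online Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online delegation, an \emph{agent} $\agent$ inspects $n$ independent random options one at a time and may stop to propose the current one. A \emph{principal} $\princ$ announces beforehand which proposals she will accept. Braun, Hahn, Hoefer and Schecker proved that the best approximation ratio she can guarantee is $\Theta(1/n)$ in general, and $\Theta(\log\log\alpha/\log\alpha)$ if the utilities of $\agent$ differ by a factor of at most $\alpha$.

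We give short, self-contained proofs of both results. The impossibility result follows by summing along the diagonals of the acceptance matrix. For the approximation result, $\princ$ uses one threshold for her own utility and one interval for that of $\agent$. This earns her a fraction $1/(k+\alpha^{1/k})$ of the expected best option in hindsight, for any integer $k\ge1$ she chooses. The bound has the optimal leading constant, and the same proof closes a gap in the known bounds for misaligned utilities.
\end{abstract}

\section{Introduction}

Delegation arises when the party who makes a decision is not the one who sees the alternatives. A \emph{principal} $\princ$ needs one of $n$ random options and relies on an \emph{agent} $\agent$ to find it. The two value the options differently, and no money changes hands. All $\princ$ can do is commit to a rule for accepting or rejecting his proposal.

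Often the options do not stay available. A broker who looks for an apartment on behalf of a client must recommend an offer before it leaves the market. He may let a good offer pass in the hope of a larger commission later. The client can prevent this by ruling out the offers he is waiting for, but she might have liked those offers too.

Braun, Hahn, Hoefer and Schecker~\cite{BHHS22} formalized this problem as \emph{delegated online search} and obtained two main results. In the worst case $\princ$ keeps only a $\Theta(1/n)$ fraction of what she would get by searching herself. If the utilities of $\agent$ lie within a factor $\alpha$ of each other, the fraction is $\Theta(\log\log\alpha/\log\alpha)$. Their algorithm for the second result builds a set of acceptable options for which $\agent$ never wants to wait, and most of the work goes into this construction.

We show that the construction is unnecessary. For a simple choice of acceptable options, $\agent$ has a reason to wait only if $\princ$ is doing well already.

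\subsection{Model}

We use the model and notation of~\cite{BHHS22}. In round $i\in[n]$ an option is drawn from a known distribution $\dist_i$ with finite support, independently of all other rounds. Option $\omega_{ij}$ has probability $p_{ij}>0$, utility $a_{ij}\ge0$ for $\agent$ and utility $b_{ij}\ge0$ for $\princ$. First, $\princ$ commits to an \emph{action scheme} $\varphi$. Then $\agent$ sees the draws in order, and he either discards the current option for good or proposes it. A proposal of $\omega_{ij}$ ends the game and is accepted with probability $\varphi_{ij}$. If nothing is accepted, both players get $0$. A scheme is \emph{deterministic} if all $\varphi_{ij}\in\{0,1\}$, and then the options with $\varphi_{ij}=1$ are called \emph{acceptable}.

The agent maximizes his expected utility. Let $V_i$ be the most he can expect from the rounds after round $i$, so that
\[
V_n=0,\qquad V_{i-1}=\sum_j p_{ij}\max\{\varphi_{ij}a_{ij},\,V_i\}.
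\]
He proposes $\omega_{ij}$ if $\varphi_{ij}a_{ij}>V_i$ and discards it if $\varphi_{ij}a_{ij}<V_i$. His expected utility is $V_0$. The recursion gives
\begin{equation}\label{eq:V}
V_0\ge V_1\ge\dots\ge V_n
\qquad\text{and}\qquad
V_i\ge p_{i'j}\,\varphi_{i'j}\,a_{i'j}\quad\text{for all $i'>i$ and all $j$.}
\end{equation}
As in~\cite{BHHS22}, ties are resolved in favor of $\princ$. This matters only where options have utility $0$ for $\agent$ (Proposition~\ref{prop:n} and Remark~\ref{rem:zero}).

Let $X_i$ be the utility for $\princ$ of the draw in round $i$, and let $\opt=\expec[\max_i X_i]$. An optimal online search by $\princ$ herself yields at most $\opt$. We prove guarantees against $\opt$ and impossibility results against online search, so each statement holds for both benchmarks.

Unless stated otherwise, proposals are \emph{conscious}: $\princ$ knows the distributions and sees both utilities of the proposed option. With \emph{oblivious} proposals she never learns the values $a_{ij}$, only a bound on their ratio.

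\begin{example}
There are two rounds. Round 1 always offers $(a,b)=(1,1)$. Round 2 offers $(4,1)$ with probability $p$ and $(1,0)$ otherwise. Let $\princ$ accept the options with $b=1$. If $p<1/4$, then $\agent$ proposes at once and she gets $1$. If $p>1/4$, he waits and she gets $p$. Waiting hurts her, but it happens only when the later round alone is worth at least $1/4$ to her. \hfill$\blacklozenge$
\end{example}

\subsection{Contribution}

In Section~\ref{sec:lb} we reprove the $O(1/n)$ bound for IID instances and randomized schemes~\cite[Theorem~1]{BHHS22}. The original proof transforms an optimal scheme in several steps until its support is a monotone path, and it must track the response of $\agent$ to each step. We leave the scheme as it is and bound its value with one inequality.

In Section~\ref{sec:alpha} we reprove the deterministic $\Omega(\log\log\alpha/\log\alpha)$-approximation~\cite[Theorem~3]{BHHS22}. The original proof uses two algorithms and three lemmas. It extracts the best options up to a prescribed probability mass, with special treatment of ties and heavy options. It then sorts them into dyadic classes, merges the classes greedily into bins, and counts the bins by a convexity argument. Our scheme needs no mass constraint, no merging and no bin count. Its acceptance rule is the same in every round, and its analysis takes three short paragraphs.

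These two proofs, of Theorems~\ref{thm:lb} and~\ref{thm:main}, are the purpose of this paper. The other statements are by-products on which they do not depend. We recover the impossibility results for lookahead and for several proposals, and the guarantee for oblivious proposals. We also show that the optimal ratio is $(1+o(1))\ln\ln\alpha/\ln\alpha$. In Section~\ref{sec:beta} we improve the guarantee for misalignment $\beta$ from $\Omega(1/\log\beta)$ to the optimal $\Omega(\log\log\beta/\log\beta)$.

\subsection{Related Work}

The theory of delegation goes back to Holmstr\"om~\cite{Holmstrom84}. Armstrong and Vickers~\cite{AV10} considered an agent who picks from a random set of projects. Kleinberg and Kleinberg~\cite{KK18} connected this problem to prophet inequalities and showed that a threshold rule gives $\princ$ half of $\opt$ when $\agent$ sees all options before proposing. Bechtel and Dughmi~\cite{BD21} added probing and feasibility constraints. Hajiaghayi and Shin~\cite{HS25} survey the area.

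The closest work is~\cite{BHHS22}, which later appeared in conference and journal form~\cite{BHHS24}. Our theorem numbers and comparisons refer to the arXiv text of March 2022, and we know of no proofs of these results by other authors. We take several ideas from that paper. The hard instance in Section~\ref{sec:lb} is theirs, as is the observation that a later and better option blocks an earlier and worse one. So is the idea of accepting a single class of options with similar $a_{ij}$, or similar $a_{ij}/b_{ij}$.

The first and last steps in the proof of Theorem~\ref{thm:main} follow the standard threshold proof of the prophet inequality, which splits the reward into a threshold and a surplus; see Samuel-Cahn~\cite{SC84} and Kleinberg and Weinberg~\cite{KW12}. Our addition is the step between them, which bounds the agent's value of waiting by the principal's own utility.

\section{Impossibility}\label{sec:lb}

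\subsection{A Tight Bound}

The positive half of the $\Theta(1/n)$ bound is an observation from~\cite{BHHS22}.

\begin{proposition}\label{prop:n}
Some deterministic action scheme gives $\princ$ expected utility at least $\opt/n$.
\end{proposition}

\begin{proof}
Accept all options of a round $i$ that maximizes $\expec[X_i]$, and no others. Then $\agent$ proposes in that round, and $\opt\le\sum_{i'}\expec[X_{i'}]\le n\,\expec[X_i]$.
\end{proof}

For the negative half, let $n\ge2$ and use the following distribution in every round. The utility for $\agent$ is $n^{4j}$, with $j$ uniform in $[n]$. Independently, the utility for $\princ$ is $1$ with probability $1/n$ and $0$ otherwise. Write $\omega_j$ for the option with $(a,b)=(n^{4j},1)$. It has probability $n^{-2}$, and $\varphi_{ij}$ denotes its acceptance probability in round $i$.

\begin{theorem}\label{thm:lb}
In this IID instance, online search gives $\princ$ at least $1-1/e$, whereas every action scheme gives her at most $2/n$. Hence no scheme is better than an $O(1/n)$-approximation.
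\end{theorem}

\begin{proof}
Taking the first option of utility $1$ yields $1-(1-1/n)^n\ge1-1/e$.

Fix any scheme $\varphi$, and let $S=\{(i,j)\in[n]^2\mid \varphi_{ij}n^{4j}\ge V_i\}$. The agent proposes $\omega_j$ in round $i$ only if $(i,j)\in S$, so $\princ$ gets at most $n^{-2}\sum_{(i,j)\in S}\varphi_{ij}$. If $(i,j)\in S$, $i'>i$ and $j'>j$, then~\eqref{eq:V} gives
\begin{equation}\label{eq:block}
n^{4j}\ \ge\ V_i\ \ge\ n^{-2}\varphi_{i'j'}\,n^{4j'},
\qquad\text{and so}\qquad \varphi_{i'j'}\le n^{-2}.
\end{equation}
Split $[n]^2$ into the $2n-1$ diagonals on which $j-i$ is constant. On each diagonal, the earliest pair in $S$ has $\varphi_{ij}\le1$, and by~\eqref{eq:block} all later pairs have $\varphi_{ij}\le n^{-2}$. Therefore $\sum_{(i,j)\in S}\varphi_{ij}\le(2n-1)+n^2\cdot n^{-2}=2n$.
\end{proof}

\subsection{Extensions}

The same count handles two variants from~\cite{BHHS22}. With \emph{lookahead} $k$, in round $i$ the agent also sees the draws up to round $i+k$. With \emph{$k$ proposals}, he may continue after a rejection until he has made $k$ proposals, and the answers of $\princ$ may depend on the earlier ones.

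\begin{corollary}
In the instance of Theorem~\ref{thm:lb}, every scheme gives $\princ$ at most $2(k+1)/n$ with lookahead $k$, and every deterministic scheme gives her at most $2k/n$ with $k$ proposals.
\end{corollary}

\begin{proof}
For lookahead, let $S$ contain $(i,j)$ if $\agent$ proposes $\omega_j$ in round $i$ with positive probability. He could instead wait for an unseen round $i'>i+k$. So $n^{4j}\ge n^{-2}\varphi_{i'j'}n^{4j'}$ for all such $i'$ and all $j'$. On each diagonal, all but the first $k+1$ pairs in $S$ therefore have $\varphi_{ij}\le n^{-2}$. Thus $\sum_{(i,j)\in S}\varphi_{ij}\le(k+1)(2n-1)+1\le2(k+1)n$.

For $k$ proposals, fix $\ell\in[k]$ and condition on the play up to the $(\ell-1)$-th rejection. Let $S$ contain $(i,j)$ if, with positive probability, the $\ell$-th proposal is $\omega_j$ in round $i$ and is accepted. Suppose $S$ contains $(i,j)$ and $(i',j')$ with $i<i'$ and $j<j'$. Then staying silent until round $i'$ is worth at least $n^{4j'-2}>n^{4j}$ to $\agent$, a contradiction. So $S$ meets each diagonal at most once, and the $\ell$-th proposal contributes at most $(2n-1)n^{-2}\le2/n$. Summing over $\ell$ gives the claim.
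\end{proof}

\section{Discrepancy of Agent Utilities}\label{sec:alpha}

\subsection{Conscious Proposals}

The agent has \emph{$\alpha$-bounded utilities} if all $a_{ij}$ are positive and any two differ by a factor of at most $\alpha$. After scaling, $a_{ij}\in[1,\alpha]$. Algorithm~\ref{algo} covers this range by $k$ intervals of ratio $r$. It accepts the options that lie in the best interval and exceed a threshold for $\princ$.

\begin{algorithm}[ht]\DontPrintSemicolon
\caption{$1/(k+r)$-Approximation}\label{algo}
\KwIn{Distributions $\dist_1,\dots,\dist_n$, an integer $k\ge1$ and a real $r\ge1$ with $r^k\ge\alpha$}
\KwOut{A deterministic action scheme}
Set $\lambda=\opt/(k+r)$ and $T=r\lambda$.\;
For $t\in[k]$, let $\mathcal C_t=\{(i,j)\mid b_{ij}\ge T \text{ and } r^{t-1}\le a_{ij}\le r^t\}$.\;
Accept exactly the options of a class $\mathcal C_t$ that maximizes $\sum_{(i,j)\in\mathcal C_t}p_{ij}(b_{ij}-T)$.\;
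\end{algorithm}

\begin{theorem}\label{thm:main}
For $\alpha$-bounded utilities, the deterministic scheme of Algorithm~\ref{algo} gives $\princ$ expected utility at least $\opt/(k+r)$. If $r=k$ is the least positive integer with $k^k\ge\alpha$, this is an $\Omega(\log\log\alpha/\log\alpha)$-approximation.
\end{theorem}

\begin{proof}
We may assume $\lambda>0$. Taking expectations in $\max_iX_i\le T+\sum_i(X_i-T)^+$ gives $\sum_{i,j}p_{ij}(b_{ij}-T)^+\ge\opt-T=k\lambda$. The $k$ classes cover all options with $b_{ij}\ge T$, so the chosen class $E=\mathcal C_t$ satisfies
\begin{equation}\label{eq:surplus}
\sum_{(i,j)\in E}p_{ij}(b_{ij}-T)\ \ge\ \lambda .
\end{equation}
Put $c=r^{t-1}$. Every option in $E$ has $c\le a_{ij}\le cr$ and $b_{ij}\ge r\lambda$, hence
\begin{equation}\label{eq:sandwich}
c\ \le\ a_{ij}\ \le\ \frac{c}{\lambda}\,b_{ij}\qquad\text{for all }(i,j)\in E.
\end{equation}

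Let $U$ be the expected utility of $\princ$, and suppose for contradiction that $U<\lambda$. Only options in $E$ are ever accepted, so the right inequality in~\eqref{eq:sandwich} gives $V_0\le cU/\lambda<c$. Then $V_i<c$ for all $i$ by~\eqref{eq:V}, and by the left inequality $\agent$ proposes every acceptable option he meets. He does not propose an unacceptable one while an acceptable one can still arrive, because $V_i>0$ in such a round. Thus $\princ$ receives the first acceptable option that is drawn.

Let $q$ be the probability that some acceptable option is drawn. By independence, $(i,j)\in E$ is the first such option with probability at least $(1-q)p_{ij}$. Writing $b_{ij}=T+(b_{ij}-T)$ and using~\eqref{eq:surplus} and $T\ge\lambda$, we get
\begin{equation}\label{eq:prophet}
U\ \ge\ qT+(1-q)\sum_{(i,j)\in E}p_{ij}(b_{ij}-T)\ \ge\ q\lambda+(1-q)\lambda\ =\ \lambda,
\end{equation}
a contradiction. Finally, the least $k$ with $k^k\ge\alpha$ is $O(\log\alpha/\log\log\alpha)$.
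\end{proof}

For $r=k$ the algorithm runs in polynomial time, since $\opt$ can be computed from $\Pr[\max_iX_i\le x]=\prod_i\Pr[X_i\le x]$.

The guarantee is tight even for IID options. Take the instance of Theorem~\ref{thm:lb} for the largest $n$ with $n^{4n}\le\alpha$. It has $\alpha$-bounded utilities, and $1/n=O(\log\log\alpha/\log\alpha)$.

\begin{remark}\label{rem:zero}
As in~\cite{BHHS22}, we can allow options with $a_{ij}=0$ and require only the positive $a_{ij}$ to be $\alpha$-bounded. Add the class $\mathcal C_0=\{(i,j)\mid b_{ij}\ge T,\ a_{ij}=0\}$ and set $\lambda=\opt/(k+1+r)$. Then~\eqref{eq:surplus} still holds. If a class other than $\mathcal C_0$ is chosen, the proof is unchanged. If $\mathcal C_0$ is chosen, $\agent$ is indifferent among all strategies. He breaks ties in favor of $\princ$, so she gets at least the value of the first acceptable option. This is at least $\lambda$ by~\eqref{eq:prophet}.
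\end{remark}

With a more careful choice of $k$ and $r$, the algorithm also attains the best leading constant.

\begin{proposition}
As $\alpha\to\infty$, the best ratio that can be guaranteed for all instances with $\alpha$-bounded utilities is $(1+o(1))\ln\ln\alpha/\ln\alpha$.
\end{proposition}

\begin{proof}
Let $L=\ln\alpha$. For $r=L/(\ln L)^2$ and $k=\lceil L/\ln r\rceil$ we have $r^k\ge\alpha$ and $k+r=(1+o(1))L/\ln L$. Theorem~\ref{thm:main} then gives the guarantee.

Conversely, let $n=\lfloor L/\ln L\rfloor$ and $p=1/\sqrt{nL}$, so that $np\to0$ and $pL\to\infty$. Round $i$ offers $(a,b)=(L^i,1)$ with probability $p$ and $(1,0)$ otherwise. The utilities are $\alpha$-bounded because $L^n\le\alpha$. Online search yields $1-(1-p)^n=(1-o(1))np$.

Given a scheme, let $\varphi_i$ be the acceptance probability of $(L^i,1)$, and let $m$ be the first round with $\varphi_mL^m\ge V_m$. It exists because $V_n=0$. No option of utility $1$ is proposed before round $m$. For $i>m$, \eqref{eq:V} gives $p\varphi_i\le L^{m-i}$. Hence $\princ$ gets at most $p+1/(L-1)=(1+o(1))p$, and the ratio is at most $(1+o(1))/n$.
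\end{proof}

\subsection{Oblivious Proposals}

For $k=1$ and $r=\alpha$, Algorithm~\ref{algo} accepts exactly the options with $b_{ij}\ge T$, and it never looks at the values $a_{ij}$. So Theorem~\ref{thm:main} contains the $\Omega(1/\alpha)$-approximation of~\cite[Theorem~5]{BHHS22}.

\begin{corollary}
For $\alpha$-bounded utilities and oblivious proposals, the threshold $T=\frac{\alpha}{1+\alpha}\opt$ gives $\princ$ expected utility at least $\opt/(1+\alpha)$.
\end{corollary}

\section{Misalignment of Principal and Agent Utility}\label{sec:beta}

The two players have \emph{$\beta$-bounded utilities} if all utilities are positive and any two quotients $a_{ij}/b_{ij}$ differ by a factor of at most $\beta$. After scaling, $a_{ij}/b_{ij}\in[1,\beta]$. For this case, \cite{BHHS22} places the optimal ratio between $\Omega(1/\log\beta)$ and $O(\log\log\beta/\log\beta)$. Changing one line of Algorithm~\ref{algo} shows that the second bound can be attained.

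\begin{theorem}
Let the utilities be $\beta$-bounded, and let $k\ge1$ be an integer and $r\ge1$ a real with $r^k\ge\beta$. Then some deterministic scheme gives $\princ$ expected utility at least $\opt/(k+r)$. The optimal ratio is $\Theta(\log\log\beta/\log\beta)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{algo} with the classes $\mathcal C_t=\{(i,j)\mid b_{ij}\ge T\text{ and }r^{t-1}\le a_{ij}/b_{ij}\le r^t\}$. They cover all options with $b_{ij}\ge T$, so~\eqref{eq:surplus} holds. Options in the chosen class satisfy $r^t\lambda=r^{t-1}T\le a_{ij}\le r^tb_{ij}$, which is~\eqref{eq:sandwich} with $c=r^t\lambda$. The rest of the proof of Theorem~\ref{thm:main} applies unchanged.

For tightness, take the instance of Theorem~\ref{thm:lb} and replace the options of utility $0$ for $\princ$ by a single option $(a,b)=(n^4,1/n)$. The options $\omega_j$ still contribute at most $2/n$, by the same proof, and the new option contributes at most $1/n$. Online search still yields at least $1-1/e$. All quotients lie in $[1,n^{4n}]$, so it suffices to choose the largest $n$ with $n^{4n}\le\beta$.
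\end{proof}

\end{document}
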